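# Stability and collisional decay of Bose–Fermi doublons in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polar molecules are assembled in optical lattices from doublons, which are sites holding one atom of each of two species. When both species of a Bose–Fermi mixture tunnel, the three-dimensional dynamics has been accessible only through short-time cluster approximations and estimates of rates. We prove a bound on the lost doublon fraction that holds at all times, for every system size, filling and initial arrangement. For strong attraction and heavy bosons, it shows that the doublons are permanently stable once the boson–boson repulsion exceeds half the fermion bandwidth. We also prove that this threshold is sharp. Below it, we obtain the asymptotically exact decay law of neighboring doublons and the rate coefficient for collisions between separated ones. The collisions are limited by a Pauli repulsion that earlier estimates omit. Over a wide range of interactions their rate is independent of the interspecies attraction. It is then parametrically smaller than both the pair tunneling rate and the quantum Zeno rate proposed previously.

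---

Lattice gases of polar molecules support long-range spin exchange [1], and many of their applications require a high filling. The densest samples made from atomic mixtures have relied on first placing one atom of each species on as many sites as possible [2,3]. The survival of these doublons therefore limits the molecular yield.

Covey *et al.* [4] isolated this problem by preparing a lattice of K–Rb doublons. They explained the loss in the first millisecond with a model in which only the fermionic K atoms move. At later times Rb tunneling matters, and two doublons can react to give a triplon (Rb–Rb–K) and a lone K atom. This regime was beyond their simulations, and they estimated its time scale from the pair tunneling rate. Gärttner *et al.* [5] later treated one, two and three doublons perturbatively and developed a short-time cluster expansion, which they tested in one dimension. They found that the reaction closes when the boson repulsion exceeds half the fermion bandwidth. They also argued that separated doublons decay at a Zeno-suppressed rate. The long-time dynamics of large three-dimensional samples remained open.

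Here we prove three results for the Hubbard model with both species mobile. The first controls the full many-body problem at all times. The second gives the decay law of two neighboring doublons in three dimensions and shows that the stability threshold is sharp. The third gives the collision rate coefficient and corrects both earlier estimates. All proofs are in Methods.

We set $\hbar=1$ and use the lowest-band Hamiltonian of Refs. [4,5],

$$
H=-J_F\sum_{x\sim y}f_x^\dagger f_y-J_B\sum_{x\sim y}b_x^\dagger b_y-U\sum_x n_xm_x+\frac W2\sum_x n_x(n_x-1).\tag{1}
$$

Here $n_x=b_x^\dagger b_x$ counts bosons and $m_x=f_x^\dagger f_x$ counts fermions. The hopping sums run over ordered pairs of neighbors, and all four parameters are positive. There is no cutoff on $n_x$.

A *doublon state* is any pure or mixed state supported on configurations in which $N$ sites have $n_x=m_x=1$ and the others are empty. Let $N_D$ count the sites with $n_x=m_x=1$. The lost fraction after a time $\tau$ is $\ell(\tau)=1-\langle N_D\rangle_\tau/N$.

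Energy conservation is known to protect strongly bound pairs [6], and prethermalization theorems make the interaction energy quasi-conserved [7]. Applied to the large scale $U$, these arguments constrain $\sum_x n_xm_x$. The triplon reaction leaves that sum unchanged, so they do not control $\ell$. For this, the smaller scale $W$ must be balanced against the kinetic energy of the released fermions.

**Theorem 1.** *Consider any finite graph with $N_s$ sites, maximum degree $z$ and adjacency matrix $A$. Choose $\mu<W$, $0<\Delta\le W-\mu$ and $\alpha>0$, and set*

$$
\Omega=\operatorname{tr}(J_FA-\mu)_+,\qquad \lambda=U-\mu-zJ_F-\frac\Delta2,\qquad \Delta'=\frac\Delta2-\frac{(\alpha+zJ_B)^2}{\alpha},
$$

*where $(\cdot)_+$ denotes the positive part. If $\lambda>0$ and $\Delta'>0$, then for every initial doublon state and every $\tau$,*

$$
\ell(\tau)\le\frac1{\Delta'}\left(\frac\Omega N+\frac{zJ_F^2}{\lambda}+\frac{zJ_B^2}{\alpha}\right).\tag{2}
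$$

*For $\mu=0$, $\Omega$ may be replaced by $zJ_F(N_s-N)$.*

If $W>zJ_F$, the choice $\mu=zJ_F$ gives $\Omega=0$. The bound is then independent of volume and filling. As $J_B\to0$ it becomes $2zJ_F^2/(\lambda\Delta)$, which vanishes at strong attraction. For very large $W$ we may take $\Delta=U$, which gives $4zJ_F^2/U^2$ to leading order. A single doublon reaches this value in its first oscillation, so the constant is optimal in that limit.

For K–Rb in a 1064 nm lattice, $W=6J_F$ is reached near a depth of $20E_{\rm R}$ [5]. Representative values at $25E_{\rm R}$ are $(J_F,J_B,W,U)/h=(89,\,2.1,\,10^3,\,10^4)$ Hz. With $\mu=6J_F$, $\Delta=W-\mu$ and $\alpha/h=25$ Hz, Eq. (2) gives $\ell<4\%$ at all times and all fillings.

The theorem also applies below the threshold, where Pauli exclusion limits how many fermions can carry enough negative kinetic energy to pay for a triplon. Take a large cubic lattice with filling $n=N/N_s$, and let $J_B\to0$ and $U\to\infty$. Near the band edge, $\Omega/N_s\simeq J_F(6-\mu/J_F)^{5/2}/(15\pi^2)$. Choosing $\Delta=W-\mu=\frac23(6J_F-W)$ gives, to leading order in $6J_F-W$,

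$$
\ell\le\frac1{3\pi^2n}\left[\frac53\left(6-\frac W{J_F}\right)\right]^{3/2}.
$$

At any fixed filling, the loss can therefore only turn on continuously. In the same limit, the choice $\mu=0$ gives $\ell\le12J_F(1-n)/(nW)$. A nearly full lattice is thus stable for every $W>0$.

We next consider two doublons on $\mathbb Z^3$ below the threshold. Define

$$
\epsilon=\frac{J_B}{J_F},\qquad\theta=\frac{J_F}U,\qquad\omega=\frac W{J_F},
$$

and fix $0<\omega<6$ with $\omega\ne2$, which excludes the van Hove point. The results involve the lattice Green functions

$$
g_\nu=\int\frac{d^3k}{(2\pi)^3}\frac{\chi_\nu(k)}{2\sum_a\cos k_a-\omega+i0},\qquad g_s=-\frac{\omega+1/g_0}{6},\tag{3}
$$

with $\chi_0=1$, $\chi_p=2\sin^2k_1$ and $\chi_d=(\cos k_1-\cos k_2)^2$. The densities $\rho_\nu=-\operatorname{Im}g_\nu/\pi$ are all strictly positive.

For total quasimomentum $Q$, write $c_a=\cos(Q_a/2)$ and $s_a=\sin(Q_a/2)$, and let $\int_Q$ denote the Brillouin-zone average. A neighboring pair has three possible orientations. On these we define the matrix

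$$
(\sigma_Q)_{ab}=4\delta_{ab}\left(g_pc_a^2+g_ds_a^2\right)+\tfrac43(g_s-g_d)s_as_b.\tag{4}
$$

**Theorem 2.** *Start with two doublons on neighboring sites. For fixed $u\ge0$, as $\epsilon,\theta\to0$ in any manner,*

$$
1-\ell\!\left(\frac{uJ_F}{J_B^2}\right)\longrightarrow S(u)=\frac13\int_Q\operatorname{tr}\!\left(e^{iu\sigma_Q^\dagger}e^{-iu\sigma_Q}\right)\le e^{-8\pi u\min(\rho_s,\rho_p,\rho_d)}.\tag{5}
$$

This is a weak-coupling limit of Wigner–Weisskopf type [8]. Its initial slope is the golden-rule rate

$$
\Gamma=\frac{4\pi}3(\rho_s+3\rho_p+2\rho_d)\frac{J_B^2}{J_F},
$$

whose scaling was found in Ref. [5]. The full decay is in general not a single exponential, because the rates depend on $Q$.

Theorems 1 and 2 together locate the threshold. Consider the supremum of $\ell$ over all cubic boxes, doublon states and times. As $\epsilon,\theta\to0$, it tends to $0$ for $\omega>6$ and to $1$ for $0<\omega<6$, $\omega\neq2$. The two-doublon criterion of Ref. [5] is therefore the exact criterion for stability of all many-body doublon states.

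Separated doublons must meet before they can react. They move with amplitude $J_{\rm pair}=2J_FJ_B/U$. On neighboring sites each blocks one virtual hop of the other's fermion, which raises their energy by

$$
V=\frac{2J_F^2}{U}=\frac{J_F}{J_B}\,J_{\rm pair}.
$$

Nearest-neighbor interactions of this kind are familiar for composite fermions [9]. In free space, exchange of light fermions is known to suppress collisions between heteronuclear dimers [10,11]. The decay estimates of Refs. [4,5] do not include $V$.

To define the collision rate, we use the dressed states of the lowest energy band of $H$. They differ from the bare states by $O(\theta)$ and are constructed in Methods. Let $q_r(\tau)$ be the probability that two dressed doublons, initially separated by $r$, are in the dressed triplon–fermion channel at time $\tau$. In a random gas of filling $n$, pair reactions contribute $n\Phi(\tau)$ to the lost fraction, where $\Phi=\sum_{r\ne0}q_r$. The rate coefficient $\beta$ is the late-time slope of $\Phi$. Precisely, $\beta$ denotes any limit point, as $\eta\downarrow0$, of

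$$
\beta_\eta=4\eta^2\int_0^\infty e^{-2\eta\tau}\Phi(\tau)\,d\tau .
$$

**Theorem 3.** *Define $\Sigma_Q=(J_B^2/J_F)\sigma_Q$, $\Gamma_Q=i(\Sigma_Q-\Sigma_Q^\dagger)$ and*

$$
(M_Q)_{ab}=4J_{\rm pair}^2\,\delta_{ab}\Big(c_a^2+2\sum_{a'\ne a}c_{a'}^2\Big).
$$

*As $\epsilon\to0$ and $\theta^2/\epsilon\to0$,*

$$
\beta=(2+o(1))\int_Q\operatorname{tr}\!\left[\Gamma_Q\,(V+\Sigma_Q)^{-1}M_Q\,(V+\Sigma_Q^\dagger)^{-1}\right].\tag{6}
$$

*In particular, for $(J_F^3/J_B)^{1/2}\ll U\ll J_F^3/J_B^2$,*

$$
\beta=(1+o(1))\,24\pi\,(3\rho_s+11\rho_p+6\rho_d)\,\frac{J_B^4}{J_F^3}.\tag{7}
$$

The attraction drops out of Eq. (7) because the amplitude for reaching a neighboring site is $J_{\rm pair}/V=J_B/J_F$. Throughout the range of Eq. (6), $\beta/J_{\rm pair}=O(\epsilon)$. Hence pair tunneling sets neither the decay time of neighbors nor the collision rate.

Equation (6) reproduces the Zeno scaling $J_{\rm pair}^2/\Gamma$ of Refs. [5,12] only for $U\gtrsim J_F^3/J_B^2$. In the range of Eq. (7), that estimate is too large by a factor of order $[J_F^3/(UJ_B^2)]^2$. For the four settings of the long-time data in Ref. [4], the parameters tabulated in Ref. [5] give $J_F^3/(UJ_B^2)$ between about 4 and 10. The repulsion is therefore not negligible there.

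These results have two main limitations. First, a nonnegative trapping potential adds its initial mean energy to $\Omega$ in Eq. (2), so the bound is useful mainly for flat-bottomed traps. Second, Theorems 2 and 3 concern two doublons. Using them at finite filling, as in $\dot n=-\beta n^2$, is the usual binary-collision approximation, which we have not proved. We do not attempt to fit the data of Ref. [4], including their dependence on $U$. That cloud was harmonically trapped, and $V$ was comparable to the half-width $12J_{\rm pair}$ of the two-doublon band.

For molecule production, the model thus gives a condition that is independent of filling and hold time. With $W$ sufficiently above $6J_F$ and strong attraction, the doublons persist indefinitely. In shallower lattices, a dilute sample with heavy bosons is predicted to lose its neighboring pairs at a rate of order $J_B^2/J_F$, and the remainder at the much smaller rate $\beta n$. Varying the scattering length in a box trap would test the plateau (7) and its crossover to Zeno behavior.

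## Methods

**Proof of the all-time bound.** Define

$$
G=\sum_xn_x(1-m_x),\qquad X=\sum_xm_x(n_x-1)_+,\qquad F=\sum_xm_x\mathbf 1_{n_x=0},\qquad L=N-N_D .
$$

Counting bosons gives $N=G+X+(N-F)$. A fermion outside a doublon is either alone or shares its site with at least two bosons. Therefore

$$
F=G+X,\qquad F\le L\le G+2X.\tag{8}
$$

Let $T_F$ and $T_B$ be the hopping terms in Eq. (1). Since $n(n-1)/2\ge(n-1)_+$,

$$
H+UN\ge UG+WX+T_F+T_B.\tag{9}
$$

A single hop maps a doublon configuration out of the span of such configurations. Hence $\langle H+UN\rangle=0$ initially, and so at all times. To bound the hopping terms we repeatedly use $Y^\dagger Z+Z^\dagger Y\le\gamma Y^\dagger Y+\gamma^{-1}Z^\dagger Z$ for $\gamma>0$.

*Fermions.* Since $T_F$ commutes with every $n_x$, we may fix the boson configuration. Let $O$ be the set of sites containing bosons. Then $|O|\le N$ and $\sum_{x\in O}(1-m_x)\le G$. There are three kinds of bonds.

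- On a bond inside $O$, $f_x^\dagger f_y+\text{h.c.}\le(1-m_x)+(1-m_y)$. These bonds contribute at most $zJ_FG$ to $-T_F$.
- For bonds leaving $O$, fix $x\in O$ and set $d_x=\sum_{y\sim x,\,y\notin O}f_y$. Then $d_xd_x^\dagger\le z$ and $J_F(f_x^\dagger d_x+\text{h.c.})\le\lambda(1-m_x)+zJ_F^2/\lambda$.
- Bonds outside $O$ form a one-body operator acting on $F$ fermions. With $A'$ the restriction of $A$ to the complement of $O$, they contribute at most $\mu F+\operatorname{tr}(J_FA'-\mu)_+$. By eigenvalue interlacing this is at most $\mu F+\Omega$. Alternatively, the inequality in the first item bounds them by $zJ_F$ times the number of sites without a fermion, which is $N_s-N$.

Adding the three contributions,

$$
-T_F\le(zJ_F+\lambda)G+\mu F+\Omega+zJ_F^2N/\lambda.\tag{10}
$$

*Bosons.* Write $b_x=u_x+v_x$, where $u_x=m_x|0\rangle\langle1|_x$ removes the boson from a doublon. Then $\sum_xu_x^\dagger u_x=N_D$, $\sum_xu_xu_x^\dagger=F$ and $\sum_xv_x^\dagger v_x=L$. For $x\ne y$,

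$$
v_x^\dagger v_y+\text{h.c.}\le v_x^\dagger v_x+v_y^\dagger v_y,\qquad u_x^\dagger u_y+\text{h.c.}\le u_xu_x^\dagger+u_yu_y^\dagger .
$$

The $vv$ and $uu$ parts of $-T_B$ are thus at most $zJ_BL$ and $zJ_BF$. For the mixed part, set $y_x=\sum_{x'\sim x}u_{x'}$. Then

$$
J_B(v_x^\dagger y_x+\text{h.c.})\le\alpha v_x^\dagger v_x+(J_B^2/\alpha)\,y_x^\dagger y_x .
$$

The inequality for $u$ gives $\sum_xy_x^\dagger y_x\le zN_D+z(z-1)F\le zN+z^2L$. Hence

$$
-T_B\le\frac{(\alpha+zJ_B)^2}{\alpha}L+\frac{zJ_B^2}{\alpha}N.\tag{11}
$$

Insert Eqs. (10) and (11) into Eq. (9) and use $F=G+X$. The coefficient of $G$ becomes $\Delta/2$, and that of $X$ becomes $W-\mu\ge\Delta$. By Eq. (8),

$$
H+UN\ge\Delta'L-\Omega-N\left(zJ_F^2/\lambda+zJ_B^2/\alpha\right).
$$

Taking expectation values proves Theorem 1. ∎

**Low-energy Hamiltonian of two doublons.** From now on $J_F=1$, and $t=2\epsilon\theta$ denotes $J_{\rm pair}$. For two bosons and two fermions, $H+2U=UG+K$, where $K$ is bounded uniformly in $U$. We drop the constant $2U$.

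Let $P$ project onto $G=0$. Its range is spanned by the states with two doublons and the states with a triplon and a lone fermion. Let $\Pi$ be the spectral projection of $H$ onto $|E|<U/2$. Following Ref. [13], define

$$
\mathcal V=\Pi P(P\Pi P)^{-1/2},\qquad H_{\rm eff}=\mathcal V^\dagger H\mathcal V .
$$

The isometry $\mathcal V=P+O(\theta)$ maps bare states to dressed states, and $H_{\rm eff}$ generates their exact dynamics.

Expanding the resolvent on the circle of radius $U/2$ gives a norm-convergent series

$$
H_{\rm eff}=PKP-\theta\,PK(1-P)G^{-1}KP+\sum_{j\ge3}\theta^{j-1}H^{(j)}.
$$

Each $H^{(j)}$ is a sum of products of $j$ factors $K$ separated by functions of $G$, with total weight at most $C^j$. Each factor moves at most one atom by one site, and each boson hop carries a factor $\epsilon$.

Two fragments separated by more than $j$ sites cannot meet at order $j$. For decoupled fragments $\mathcal V$ factorizes, so $H_{\rm eff}$ is additive. Consequently $H_{\rm eff}$ is the sum of the Hamiltonians of the separate fragments and an interaction that decays exponentially in their separation $r$. We call an operator *local of size $s$* if its norm is $O(s)$ after multiplication by $e^{|r|}$ on both sides, where $|r|$ is the lattice distance.

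At fixed $Q$, the Hamiltonian $H_Q$ acts on the sum of three spaces:

- $\mathrm f$, two doublons with $|r|\ge2$;
- $\mathrm n$, two neighboring doublons;
- $\mathrm c$, a triplon with a fermion at relative position $r\ne0$.

Doublons are fermions, so their relative wave function is odd in $r$. The space $\mathrm n$ has the basis $\phi_a$, $a=1,2,3$, with Fourier transforms proportional to $\sqrt2\sin k_a$.

At first order, the fermion in $\mathrm c$ hops with amplitude $-1$ on $\mathbb Z^3\setminus\{0\}$. We call this operator $h_0$. Either boson of a neighboring pair can also hop onto the other doublon. Including the Bose factor and the fermionic sign, this gives a coupling $\epsilon B$ from $\mathrm n$ to $\mathrm c$, with

$$
B\phi_a=-\sqrt2\left(e^{iQ_a/2}|e_a\rangle-e^{-iQ_a/2}|-e_a\rangle\right),\qquad B^\dagger B=4 .
$$

At second order, each doublon hops with amplitude $-t$. The relative motion is then $h=-4t\sum_ac_a\cos k_a$. Neighbors acquire the extra energy $2\theta(1+\epsilon^2)$.

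After subtracting twice the on-site energy of a dressed doublon, we have, uniformly in $Q$,

$$
\begin{aligned}
H_{\rm ff}&=h_{\rm ff}+O_{\rm inv}(\epsilon\theta^2)+O_{\rm loc}(\theta^3+\epsilon\theta^2),&
H_{\rm fn}&=h_{\rm fn}+O_{\rm loc}(\epsilon\theta^2),\\
H_{\rm nn}&=V'+O(\epsilon^2\theta),&
H_{\rm cn}&=\epsilon B+O_{\rm loc}(\epsilon\theta),\\
H_{\rm cc}&=\omega+h_0+O_{\rm inv}(\theta)+O_{\rm loc}(\theta),&
H_{\rm cf}&=O_{\rm loc}(\epsilon^2\theta).
\end{aligned}\tag{12}
$$

Here $V'=2\theta+O(\theta^3)$ is a number. The symbol $O_{\rm inv}$ denotes the restriction of a translation-invariant operator with an exponentially decaying kernel.

The error terms follow from counting hops.

- A term between two-doublon states with no boson hop is diagonal and contains an even number of fermion hops. It is of order $\theta$ or at most $\theta^3$, and on $\mathrm n$ it is scalar by cubic symmetry.
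- One boson hop changes the parity of $|r|$, so it cannot connect $\mathrm n$ to itself.
- Passing from $\mathrm f$ to $\mathrm c$ requires at least two boson hops.

Finally, $h_{\rm nn}=0$. Integrating $2\sin k_a\sin k_b\,h(k)^2$ over the Brillouin zone then gives $h_{\rm nf}h_{\rm fn}=M_Q$.

**Lattice resolvents.** Let $w=e^{-|r|/2}$. We use the limiting absorption principle [14] in the following form. If $E$ is not a critical value of a smooth dispersion $e(k)$, then $w(\zeta-e)^{-1}w$ extends continuously from $\operatorname{Im}\zeta>0$ to $\zeta=E$. The extension is also continuous under smooth changes of $e$. Indeed, the coarea formula makes the weighted spectral density smooth near $E$, so its Cauchy transform is continuous up to the real axis.

Deleting a finite set of sites with projector $P_0$ replaces a resolvent $R$ by $R-RP_0(P_0RP_0)^{-1}P_0R$. This preserves the property whenever $P_0RP_0$ is invertible at the boundary. Small local perturbations preserve it by a Neumann series.

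For $\mathrm c$, the critical values of the fermion band are $\pm2$ and $\pm6$. The deleted site has Green function $g_0\ne0$. With $R_{\rm c}=(\zeta-H_{\rm cc})^{-1}$, it follows that

$$
wR_{\rm c}w\to wgw,\qquad g=(-\omega+i0-h_0)^{-1},\tag{13}
$$

as $\theta\to0$ and $\zeta\to0$ in the upper half-plane.

On the six neighbors of the origin, cubic symmetry diagonalizes $g$ into $s$, $p$ and $d$ waves. The $p$ and $d$ waves do not feel the deleted site, and have eigenvalues $g_p$ and $g_d$.

For the $s$ wave, let $\mathcal G(r)$ be the full-lattice Green function. It satisfies $6\mathcal G(e)=1+\omega g_0$ and $\sum_{e'}\mathcal G(e-e')=\omega\mathcal G(e)$, where $e,e'$ are unit vectors. The eigenvalue is therefore $\omega\mathcal G(e)-6\mathcal G(e)^2/g_0=g_s$, and $\rho_s=\rho_0/(6|g_0|^2)>0$.

The odd part of $B\phi_a$ is a $p$ wave with amplitude $-2c_a$. Its even part has amplitude $-2is_a$, with weight $1/3$ in the $s$ wave and $2/3$ in the $d$ waves. This gives $B^\dagger gB=\sigma_Q$ as in Eq. (4), and

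$$
-\operatorname{Im}\sigma_Q\ge4\pi\min(\rho_s,\rho_p,\rho_d)>0.\tag{14}
$$

For $\mathrm f$, take $Q$ with all $c_a\ne0$, and delete $\mathrm n$. The matrix $P_{\rm n}(\zeta-h)^{-1}P_{\rm n}$ is diagonal by reflection symmetry. At noncritical energies inside the band, its entries have strictly negative imaginary parts. The limiting absorption principle thus holds for $h_{\rm ff}$ at these energies.

We also need that $h_{\rm ff}$ has no eigenvalues. An eigenvector with energy $E$ must have the Fourier transform $\sum_a\xi_a\sin k_a/(E-h(k))$ for some coefficients $\xi_a$. Inside the band, square integrability forces the numerator to vanish on the regular part of the energy surface. Reflection symmetry then gives $\xi=0$. At or beyond a band edge, the denominator has a fixed sign, and orthogonality to each $\phi_a$ gives $\xi=0$. In particular, the finitely many critical energies carry no spectral weight.

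**Decay of neighboring doublons.** Since $\mathcal V=P+O(\theta)$, bare and dressed probabilities differ by $O(\theta)$ at all times. Obtain $H'$ from $H_Q$ by dropping $H_{\rm cf}$ and its adjoint and replacing $H_{\rm nn}$ by $V'$. By Eq. (12), this changes the evolution at $\tau=u/\epsilon^2$ by $O(u\theta)$.

Put $\zeta=V'+\epsilon^2\xi$ with $\operatorname{Im}\xi>0$, and let $R_{\rm f}=(\zeta-H_{\rm ff})^{-1}$. Then

$$
\epsilon^2P_{\rm n}(\zeta-H')^{-1}P_{\rm n}=\left[\xi-\epsilon^{-2}H_{\rm nc}R_{\rm c}H_{\rm cn}-\epsilon^{-2}H_{\rm nf}R_{\rm f}H_{\rm fn}\right]^{-1}.
$$

The second term in the bracket tends to $\sigma_Q$ by Eq. (13). Because $\|H_{\rm ff}\|=o(\theta)$, we have $\|R_{\rm f}\|=O(1/(\theta+\epsilon^2))$, so the third term is $O(\theta)$. The right-hand side therefore tends to $(\xi-\sigma_Q)^{-1}$.

Convergence of Stieltjes transforms to one of unit mass implies weak convergence and tightness of the spectral measures. Hence

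$$
P_{\rm n}e^{-i(H'-V')u/\epsilon^2}P_{\rm n}\to e^{-iu\sigma_Q}.
$$

It remains to show that no probability escapes into $\mathrm f$. If $\theta\le\epsilon^{3/2}$, Duhamel's formula bounds that amplitude by $O(t\tau)=O(u\sqrt\epsilon)$.

If $\theta>\epsilon^{3/2}$, consider a vector $\psi$ with $\|\psi\|\le1$ and spectral support in $|H'-V'|\le C\epsilon^2$. It satisfies

$$
(H_{\rm ff}-V')P_{\rm f}\psi=P_{\rm f}(H'-V')\psi-H_{\rm fn}P_{\rm n}\psi .
$$

Thus $\|P_{\rm f}\psi\|=O((C\epsilon^2+t)/\theta)\to0$. By tightness, the part of the initial state outside this spectral window is uniformly small for large $C$.

The space $\mathrm n$ contains two doublons and $\mathrm c$ contains none. Averaging over $Q$ and using cubic symmetry gives the limit in Eq. (5). Its upper bound follows from Eq. (14). ∎

At fixed parameters and time, the dynamics in a growing box converges to that on $\mathbb Z^3$. This justifies the statement about finite boxes in the main text.

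**Collision rate coefficient.** Set

$$
\delta=\theta+\epsilon^2,\qquad\kappa=\epsilon^2t^2/\delta^2 .
$$

Then $t/\delta\le2\epsilon$ and $\kappa/t\le\epsilon/2$. Equation (14) gives $\|(V+\Sigma_Q)^{-1}\|=O(1/\delta)$, and it shows that the integral in Eq. (6) is bounded above and below by positive multiples of $\kappa$. It is therefore enough to prove Eq. (6) with an additive error $o(\kappa)$. The limit $\eta\to0$ is always taken first.

*Reduction to an energy window.* Since $r$ and $-r$ label the same pair,

$$
\Phi(\tau)=2\int_Q\|P_{\rm c}e^{-iH_Q\tau}(P_{\rm f}+P_{\rm n})\|_2^2 ,
$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The space $\mathrm n$ contributes at most $6$. With $\zeta=E+i\eta$ and $R=(\zeta-H_Q)^{-1}$, Plancherel's theorem gives

$$
\beta_\eta=\frac{4\eta^2}\pi\int_Q\int dE\,\|P_{\rm c}RP_{\rm f}\|_2^2+O(\eta).\tag{15}
$$

The assumption $\theta^2/\epsilon\to0$ makes both errors in $H_{\rm ff}$ of size $o(t)$. Outside the window $I=[-13t,13t]$ we therefore have $\|R_{\rm f}\|\le2/t$. Put $T=(1-P_{\rm f})H_QP_{\rm f}$. Then $P_{\rm c}RP_{\rm f}=P_{\rm c}RTR_{\rm f}$ and $\int dE\,\|RT\|_2^2=\pi\|T\|_2^2/\eta$. Energies outside $I$ thus contribute only $O(\eta)$ to Eq. (15).

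*Elimination of $\mathrm n$ and $\mathrm c$.* Write $\mathcal R=P_{\rm f}RP_{\rm f}$. Solving the block equations for $RP_{\rm f}$ gives

$$
P_{\rm n}RP_{\rm f}=Y\mathcal R,\qquad P_{\rm c}RP_{\rm f}=R_{\rm c}Z\mathcal R,\qquad\mathcal R=(\zeta-H_{\rm ff}-\Sigma_{\rm f})^{-1},
$$

where

$$
\begin{aligned}
Y&=(\zeta-H_{\rm nn}-H_{\rm nc}R_{\rm c}H_{\rm cn})^{-1}(H_{\rm nf}+H_{\rm nc}R_{\rm c}H_{\rm cf}),\\
Z&=H_{\rm cn}Y+H_{\rm cf},\qquad\Sigma_{\rm f}=H_{\rm fn}Y+H_{\rm fc}R_{\rm c}Z .
\end{aligned}
$$

Define $\Lambda=Z^\dagger(-\operatorname{Im}R_{\rm c})Z\ge0$. Using $\eta R_{\rm c}^\dagger R_{\rm c}=-\operatorname{Im}R_{\rm c}$, we obtain the exact relations

$$
\beta_\eta=\frac4\pi\int_Q\int_IdE\,\operatorname{tr}\!\left(\Lambda\,\eta\mathcal R\mathcal R^\dagger\right)+O(\eta),\tag{16}
$$

$$
\eta\mathcal R\mathcal R^\dagger=-\operatorname{Im}\mathcal R-\mathcal R\left(\Lambda+\eta Y^\dagger Y\right)\mathcal R^\dagger.\tag{17}
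$$

For $E\in I$ and $\eta\le t$, we have $\zeta=o(\delta)$. Equations (12) and (13) then give the following estimates in the local norm, uniformly in $Q$ and $\zeta$:

$$
\begin{aligned}
Y&=Y_0+o(t/\delta),& Y_0&=-(V+\Sigma_Q)^{-1}h_{\rm nf},\\
Z&=\epsilon BY_0+o(\epsilon t/\delta),&\Sigma_{\rm f}&=O(t^2/\delta)=o(t),\\
\Lambda&=\Lambda_0+o(\kappa),&\Lambda_0&=\tfrac12Y_0^\dagger\Gamma_QY_0 .
\end{aligned}
$$

Since $h_{\rm nf}h_{\rm fn}=M_Q$, Eq. (6) is equivalent to $\beta=4\int_Q\operatorname{tr}\Lambda_0+o(\kappa)$.

*Upper bound.* We have $\Lambda\le\Lambda_0+o(\kappa)w^2$, and $\operatorname{tr}w^2$ is finite. Equation (17) gives $\eta\mathcal R\mathcal R^\dagger\le-\operatorname{Im}\mathcal R$. The spectral theorem gives $\pi^{-1}\int dE\,(-\operatorname{Im}\mathcal R)=P_{\rm f}$. Inserting these in Eq. (16),

$$
\limsup_{\eta\to0}\beta_\eta\le4\int_Q\operatorname{tr}\Lambda_0+o(\kappa).
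$$

*Lower bound.* Fix $Q$ with all $c_a\ne0$. Let $\mathcal E$ be a finite union of closed intervals of noncritical energies inside the band of $h/t$. The integrand in Eq. (16) is nonnegative, so we may restrict it to $E\in t\mathcal E$.

On this set, $H_{\rm ff}+\Sigma_{\rm f}$ differs from $h_{\rm ff}$ by translation-invariant and local terms of size $o(t)$. The limiting absorption principle therefore gives, uniformly,

$$
t\,w\mathcal Rw\to w\,(E/t+i0-h_{\rm ff}/t)^{-1}w .
$$

The last term of Eq. (17) then contributes $O(\kappa^2/t)=o(\kappa)$. By Stone's formula, the first term contributes

$$
4\operatorname{tr}\!\left[\Lambda_0\,\mathbf 1_{\mathcal E}(h_{\rm ff}/t)\right]+o(\kappa).
$$

Because $h_{\rm ff}$ has no eigenvalues, the projector tends strongly to the identity as $\mathcal E$ exhausts the noncritical energies. The operator $\Lambda_0/\kappa$ is bounded and supported on the fixed finite set $|r|=2$. The contribution at this $Q$ is consequently at least $4\operatorname{tr}\Lambda_0-o(\kappa)$. Fatou's lemma in $\eta$ and dominated convergence in $Q$ give the matching lower bound. This proves Eq. (6).

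*The interaction-independent regime.* If $\theta/\epsilon^2\to\infty$, then $\Sigma_Q=o(V)$, and Eq. (6) reduces to $2V^{-2}\int_Q\operatorname{tr}(\Gamma_QM_Q)$. From Eq. (4),

$$
(\Gamma_Q)_{aa}=8\pi\epsilon^2\left[\rho_pc_a^2+\tfrac13(\rho_s+2\rho_d)s_a^2\right].
$$

The required averages are $\int_Qc_a^2=\frac12$, $\int_Qc_a^4=\frac38$ and $\int_Qc_a^2s_a^2=\frac18$. They give

$$
\int_Q\operatorname{tr}(\Gamma_QM_Q)=12\pi\epsilon^2t^2\,(3\rho_s+11\rho_p+6\rho_d).
$$

Since $t/V=\epsilon$, restoring units yields Eq. (7). ∎
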